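\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Des}{\operatorname{Des}}
\newcommand{\SG}{\mathfrak{S}}

\title{Decomposition of the $0$-Hecke modules of descent intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jung, Kim, Lee and Oh asked for the decomposition of weak Bruhat interval modules of the $0$-Hecke algebra $H_n(0)$ into indecomposables. We solve this problem for every lower and every upper descent interval, that is, whenever one endpoint is the corresponding extreme element of a descent class and the other endpoint is arbitrary. The indecomposable summands are pairwise non-isomorphic, have explicit bases, and are indexed by a distributive lattice that is read off from the interval. The proof combines an analysis of the supports of endomorphisms, which originates in work of Liao, Yang and Yu, with a new family of descent-preserving elements of $H_n(0)$. The indecomposability conjecture of Kim, Lee and Oh for skew shapes is a special case.
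\end{abstract}

\section{Introduction}\label{sec:int}

The $0$-Hecke algebra $H_n(0)$ is the $\mathbb{C}$-algebra with idempotent generators $\pi_1,\ldots,\pi_{n-1}$ satisfying the braid relations of the symmetric group $\SG_n$. Norton \cite{Nor79} determined its simple and its projective indecomposable modules. Duchamp, Krob, Leclerc and Thibon \cite{DKLT96} identified the Grothendieck ring of these algebras with the ring of quasisymmetric functions, and many quasisymmetric functions have since been lifted to modules. Whether such a lift is indecomposable has usually been decided one family at a time; see \cite{BBSSZ15,Kon19,Sea20}.

Jung, Kim, Lee and Oh \cite{JKLO22} unified these constructions by attaching a module $B(u,v)$ to each interval $[u,v]_L$ of the left weak Bruhat order. Among the problems they left open were the classification of these modules up to isomorphism, which was solved by Liao, Yang and Yu \cite{LYY24}, and the following one.

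\begin{problem}\label{prob}\cite[Section 5]{JKLO22}
Given an interval $[u,v]_L$, decompose $B(u,v)$ into indecomposable modules.
\end{problem}

Write $w_0(J)$ for the longest element of the parabolic subgroup indexed by $J$. Choi, Nam and Oh \cite{CNO24} call $[w_0(J),v]_L$ a \emph{lower descent interval} and $[u,w_0w_0(J)]_L$ an \emph{upper descent interval}. Their modules include the projective indecomposable modules and the modules for dual immaculate, extended Schur and skew Schur functions.

For lower descent intervals, Problem~\ref{prob} has been answered in two extreme cases. If the interval is a union of entire right descent classes, then there is one summand for each class \cite{Nor79,Hua16,BS23}. If it lies in a single class, then the module is indecomposable \cite{BS23}. In between, Kim, Lee and Oh \cite[Section 7]{KLO23} studied the modules of skew shapes. They proved that a connected shape gives an indecomposable module and that two adjacent ribbon components force a decomposition, and they conjectured that all remaining shapes give indecomposable modules.

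In this paper, we solve Problem~\ref{prob} for all lower and upper descent intervals (Theorem~\ref{thm:main} and Corollary~\ref{cor:upper}). Each summand is the module on an explicit subset of the interval, and indecomposability can be tested in time polynomial in $n$. The conjecture of Kim, Lee and Oh follows (Corollary~\ref{cor:skew}). We do not settle Problem~\ref{prob} for arbitrary intervals.

Our starting point is the method of \cite[Section 4]{LYY24}. There, the supports of $f(x)$ and $f(s_ix)$ are compared for a homomorphism $f$, and the terms of extremal length are shown to move in parallel with $x$. We apply this comparison to endomorphisms, using the longest terms that are compatible with a chosen maximal parabolic subgroup. This restricts the diagonal entries of an endomorphism, and hence the possible summands. We then construct endomorphisms which show that there is no other restriction.

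Section~\ref{sec:pre} fixes notation and introduces splitting sets. In Section~\ref{sec:split} we construct an endomorphism for each splitting set. In Section~\ref{sec:dec} we study the supports of endomorphisms and prove the main theorem. Section~\ref{sec:app} treats upper descent intervals and skew shapes.

\section{Preliminaries}\label{sec:pre}

We refer to \cite{BB05} for standard facts on the Bruhat order and the weak orders. We write $[l,r]=\{l,l+1,\ldots,r\}$ and $[n]=[1,n]$. For $C=[l,r]$ we put $C^\circ=[l,r-1]$, so that $k\in C^\circ$ means $k,k+1\in C$.

\subsection{Permutations and weak orders}

We identify $w\in\SG_n$ with the word $w_1\cdots w_n$, where $w_i=w^{-1}(i)$. Thus \emph{$w(a)$ is the position of the letter $a$}. Left multiplication by $s_i$ exchanges the letters in positions $i,i+1$, and right multiplication by $s_a$ exchanges the letters $a,a+1$. The descent sets are
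\[
\Des_L(w)=\{i\mid w_i>w_{i+1}\},\qquad \Des_R(w)=\{a\mid a+1\text{ precedes }a\text{ in }w\}.
\]
An \emph{inversion} of $w$ is a pair of letters $a<b$ such that $b$ precedes $a$. We have $x\le_L y$ if and only if every inversion of $x$ is an inversion of $y$. We have $x\le_R y$ if and only if
\begin{equation}\label{eq:right}
x_i>x_m\ \Longrightarrow\ y_i>y_m\qquad\text{for all } i<m.
\end{equation}
Moreover, $w_0(J)\le_L x$ if and only if $J\subseteq\Des_R(x)$.

A \emph{segment} of a word is a nonempty set of letters occupying consecutive positions. The subword of $w$ formed by the letters in $[k]$ is denoted $w|_k$. Conjugation by $w_0$ reverses a word and replaces each letter $a$ by $n+1-a$. We call this the \emph{mirror symmetry}. It corresponds to the automorphism $\pi_i\mapsto\pi_{n-i}$ of $H=H_n(0)$.

\subsection{Weak Bruhat interval modules}

The algebra $H$ has the usual basis $\{\pi_w\mid w\in\SG_n\}$. The product $\pi_x\pi_a$ equals $\pi_x$ if $a\in\Des_R(x)$ and $\pi_{xs_a}$ otherwise. For $K\subseteq[n-1]$, let $\chi_K:H\to\mathbb{C}$ be the algebra homomorphism sending $\pi_a$ to $1$ if $a\in K$ and to $0$ otherwise. Then, for all $h\in H$,
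\begin{equation}\label{eq:tri}
\pi_xh\in\chi_{\Des_R(x)}(h)\,\pi_x+\operatorname{span}\{\pi_y\mid x<_Ry\}.
\end{equation}

Let $Y\subseteq\SG_n$ be order-convex, meaning that $x\le_Ly\le_Lz$ and $x,z\in Y$ imply $y\in Y$. The module $B(Y)$ has basis $Y$ and action
\[
\pi_i\cdot y=\begin{cases}
y&\text{if } i\in\Des_L(y),\\
s_iy&\text{if } i\notin\Des_L(y)\text{ and }s_iy\in Y,\\
0&\text{otherwise.}
\end{cases}
\]
It is a subquotient of the regular module, since every upper order ideal of $(\SG_n,\le_L)$ spans a left ideal of $H$. The weak Bruhat interval module of \cite{JKLO22} is $B(u,v)=B([u,v]_L)$.

\subsection{Blocks and splitting sets}

From now on we fix $v\in\SG_n$ and $J\subseteq\Des_R(v)$, and put
\[
u=w_0(J),\qquad X=[u,v]_L,\qquad M=B(u,v),\qquad F=\Des_R(v)\setminus J.
\]
The elements of $F$ are called \emph{free}. A \emph{row} is a maximal interval $C\subseteq[n]$ with $C^\circ\subseteq J$. The word $u$ lists the rows in increasing order, each row being written in decreasing order.

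A \emph{constraint} is a pair $(p,q)$ such that $p<q$ and $p$ precedes $q$ in $v$. A permutation \emph{violates} it if $q$ precedes $p$. Thus $X$ consists of the $x$ with $J\subseteq\Des_R(x)$ that violate no constraint. We identify $M$ with $U/I$, where
\[
U=\operatorname{span}\{\pi_x\mid J\subseteq\Des_R(x)\},\qquad I=\operatorname{span}\{\pi_x\in U\mid x\text{ violates a constraint}\}.
\]
A constraint $(p,q)$ \emph{spans} $k$ if $p\le k<q$, and it is \emph{long} if it spans an element of $J$.

A \emph{block} is an interval of $[n]$ that is a union of rows and a segment of $v$. For $J=\emptyset$ these are the blocks of a permutation that underlie the cutting poset of Hivert, Schilling and Thi\'ery \cite{HST13}. If two blocks meet, then their union and intersection are blocks. For $j\in F$, let $C(j)$ be the smallest block containing $j$ and $j+1$.

\begin{defn}\label{def:split}
An index $j\in F$ is \emph{admissible} if every long constraint $(p,q)$ with $p,q\in C(j)$ spans $j$. A subset $Z\subseteq F$ is a \emph{splitting set} if every $j\in Z$ is admissible and satisfies $F\cap C(j)^\circ\subseteq Z$.
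\end{defn}

The splitting sets include $\emptyset$ and are closed under union and intersection. For $x\in X$, let $A(x)=F\setminus\Des_R(x)$, and let $Z(x)$ be the largest splitting set contained in $A(x)$. For a splitting set $Z$, put
\[
X_Z=\{x\in X\mid Z(x)=Z\}.
\]
This set contains $w_0(J\cup(F\setminus Z))$. It is order-convex, because $x\le_Ly$ implies $Z(y)\subseteq Z(x)$. We shall prove that the modules $B(X_Z)$ are the indecomposable summands of $M$.

\section{Descent-preserving elements and splitting endomorphisms}\label{sec:split}

In this section we attach an endomorphism of $M$ to each splitting set. The main step is to correct the idempotent $1-\pi_j$ so that right multiplication preserves descents. Condition (2) below is the monotonicity familiar from the $k$-Bruhat order of Bergeron and Sottile \cite{BS98}. We say that $y$ \emph{occurs} in an element of $H$ if the coefficient of $\pi_y$ is nonzero.

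\begin{lemma}\label{lem:omega}
Let $D=[l,r]$ and $j\in D^\circ$. The subalgebra generated by $\{\pi_t\mid t\in D^\circ\}$ contains an element $\Omega$ with the following properties, where $x\in\SG_n$ is arbitrary and $y$ occurs in $\pi_x\Omega$.
\begin{enumerate}
\item[\rm(1)] $\chi_K(\Omega)=\chi_K(1-\pi_j)$ for all $K$.
\item[\rm(2)] $y(a)\ge x(a)$ for $a\in[l,j]$, and $y(a)\le x(a)$ for $a\in[j+1,r]$.
\item[\rm(3)] $\Des_R(x)\cap D^\circ\subseteq\Des_R(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the open real interval between $x(a)$ and $y(a)$ the \emph{track} of $a$. We prove the lemma by induction on $|D|$, together with the following property.
\begin{enumerate}
\item[(4)] The tracks of the letters in $[l,j]$ are pairwise disjoint, and so are those of the letters in $[j+1,r]$.
\end{enumerate}
For $D=\{j,j+1\}$, take $\Omega=1-\pi_j$. By the mirror symmetry, it suffices to pass from $[l,r]$ to $[b,r]$, where $b=l-1$. Given $\Omega$ for $[l,r]$, set
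\[
\Omega'=\Omega-\pi_b\,\Omega\,(1-\pi_b).
\]
Property (1) holds since $\chi_K(\pi_b)\chi_K(1-\pi_b)=0$. Let $y$ occur in $\pi_x\Omega'$, and put $\alpha=x(l)$ and $\beta=x(b)$. Note that right multiplication by $\Omega$ does not move the letter $b$.

Suppose first that $\alpha<\beta$. Then $\pi_x\Omega'=\pi_x\Omega\pi_b$, so $\pi_y=\pi_z\pi_b$ for some $z$ occurring in $\pi_x\Omega$. In particular $b\in\Des_R(y)$. If $y=z$, we are done. Otherwise $y(l)=\beta<z(l)=y(b)$. The track $(\alpha,z(l))$ of $l$ has then been cut at $\beta$ into the new tracks of $l$ and $b$, so (2) and (4) hold. In (3), only the index $l$ remains to be checked. Assume $x(l+1)<\alpha$. Then $z(l+1)\le\alpha$, by (2) if $l=j$ and by (4) if $l<j$. Hence $y(l+1)<y(l)$.

Suppose next that $\beta<\alpha$, and put $x'=xs_b$. Then
\[
\pi_x\Omega'=\pi_x\Omega-\pi_{x'}\Omega(1-\pi_b).
\]
The terms of $\pi_x\Omega$ satisfy (2)--(4), as $b\notin\Des_R(x)$. Any other $y$ equals $z$ or $zs_b$, where $z$ occurs in $\pi_{x'}\Omega$ and $\alpha=z(b)<z(l)$. The track of $l$ from $x'$ to $z$ is $(\beta,z(l))$. From $x$ to $y$, either this interval is cut at $\alpha$ into the tracks of $b$ and $l$, or it is the track of $b$ and the letter $l$ does not move. All other tracks are unchanged, so (2) and (4) hold. Again only the index $l$ has to be checked in (3). Assume $x(l+1)<\alpha$. Applying (2) if $l=j$, or (4) if $l<j$, to the pair $x',z$ gives $z(l+1)<\alpha$. Since $y(l)\ge\alpha$, we get $y(l+1)<y(l)$.
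\end{proof}

As in Denton's construction of idempotents \cite{Den11}, we pass to a high power. Put $\Theta_{D,j}=\Omega^{\ell(w_0)+1}$. This element also satisfies (1)--(3), and
\begin{equation}\label{eq:kill}
\pi_x\Theta_{D,j}=0\qquad\text{if } j\in\Des_R(x).
\end{equation}
Indeed, by (3), (1) and \eqref{eq:tri}, each factor $\Omega$ keeps the descent $j$ and strictly increases the length.

Let $Y$ be a set of admissible indices. Group the blocks $C(j)$, $j\in Y$, into the classes of the equivalence relation generated by having nonempty intersection. The union of a class is called a \emph{cluster} of $Y$. The clusters are pairwise disjoint blocks.

\begin{lemma}\label{lem:cluster}
For every cluster $D$ of $Y$ there is some $j\in Y\cap D^\circ$ that is spanned by all long constraints contained in $D$.
\end{lemma}

\begin{proof}
Let $C_1,\ldots,C_m$ be the maximal members of the class, from left to right, and write $C_i=C(j_i)$ with $j_i\in Y$. If $m=1$, take $j=j_1$.

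Let $m\ge2$, and let $C'$ be a neighbor of $C_i$ in this list. The two blocks meet and neither contains the other, so $C_i\cap C'$ and $C_i\setminus C'$ are blocks. By minimality of $C(j_i)$, neither of these contains both $j_i$ and $j_i+1$. They are therefore the lower part $C_i\cap[j_i]$ and the upper part $C_i\setminus[j_i]$, in some order. In particular, the upper part of $C_i$ is the lower part of $C_{i+1}$. Since $j_i\in\Des_R(v)$, the upper part of $C_i$ precedes its lower part in $v$. So $D$ is divided into $m+1$ blocks that appear in $v$ in decreasing order. A constraint contained in $D$ lies in one of them, and hence lies in some $C_i$ without spanning $j_i$. As $j_i$ is admissible, the constraint is not long. Thus any $j\in Y\cap D^\circ$ will do.
\end{proof}

\begin{prop}\label{prop:section}
For every splitting set $Z$ there is an endomorphism $f_Z$ of $M$ with the following properties. If $Z\subseteq A(x)$, then $f_Z(x)-x$ is a linear combination of elements longer than $x$. Otherwise $f_Z(x)=0$.
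\end{prop}

\begin{proof}
For $Y\subseteq Z$, call a constraint $(p,q)$ \emph{$Y$-stable} if it is long, or $q=p+1$, or no cluster of $Y$ contains both $p$ and $q$. Let $I_Y$ be the span of those $\pi_x\in U$ for which $x$ has a right descent in $Y$ or violates a $Y$-stable constraint. We construct, by induction on $|Y|$, an element $h_Y\in H$ such that
\[
Uh_Y\subseteq U,\qquad I_Yh_Y\subseteq I,\qquad \chi_K(h_Y)=1\ \text{ whenever } K\cap Y=\emptyset.
\]
Since $I_\emptyset=I$, we may take $h_\emptyset=1$.

For $Y\ne\emptyset$, choose a cluster $D$ and an index $j$ as in Lemma~\ref{lem:cluster}. Put $\Theta=\Theta_{D,j}$, $Y'=Y\setminus\{j\}$ and $h_Y=\Theta h_{Y'}$. Right multiplication by $\Theta$ moves only letters of $D$. As $D$ is a union of rows, property (3) gives $U\Theta\subseteq U$. By (1), it remains to prove that $I_Y\Theta\subseteq I_{Y'}$. Let $\pi_x\in I_Y$, and let $y$ occur in $\pi_x\Theta$.

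Suppose that $x$ has a right descent $t\in Y$. Then $t\ne j$ by \eqref{eq:kill}. The set $\{t,t+1\}$ lies in a cluster, so it is contained in $D$ or disjoint from $D$. In both cases $t\in\Des_R(y)$.

Suppose instead that $x$ violates a $Y$-stable constraint $(p,q)$. This constraint is also $Y'$-stable. If $p,q\notin D$, then $y$ violates it. If $p,q\in D$, then either $q=p+1$ or the constraint is long and spans $j$, so $y$ violates it by (3) or (2), respectively. If $p\in D$ and $q\notin D$, let $p'\in D$ be the letter of $y$ in position $x(p)$. Because $D$ is a block, $(p',q)$ is a constraint. It is $Y'$-stable and is violated by $y$. The case $p\notin D$, $q\in D$ is the same. This completes the induction.

We now check that $I\subseteq I_Z$. Let $\pi_x\in U$, where $x$ violates a constraint $(p,q)$ that is not $Z$-stable. Then $x$ has a right descent $t\in[p,q-1]$. The constraint is not long, so $t\notin J$. It lies in a cluster, so $t\in C(j)^\circ$ for some $j\in Z$. If $t\in F$, then $t\in Z$. Otherwise $(t,t+1)$ is a $Z$-stable constraint violated by $x$. Hence $\pi_x\in I_Z$.

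It follows that right multiplication by $h_Z$ induces an endomorphism of $U/I$. It has the required properties by \eqref{eq:tri}.
\end{proof}

\section{Decomposition of lower descent interval modules}\label{sec:dec}

In this section we show that the diagonal entries of every endomorphism of $M$ are constant on each $X_Z$, and we deduce the main theorem.

Fix an endomorphism $f$ of $M$. Let $f(x,y)$ be the coefficient of $y$ in $f(x)$, with $f(x,y)=0$ unless $x,y\in X$. The next lemma is the form of \cite[Lemmas 4.1 and 4.2]{LYY24} that we need. Its first part uses the assumption $u=w_0(J)$.

\begin{lemma}\label{lem:support}
\begin{enumerate}
\item[\rm(1)] If $f(x,y)\ne0$, then $x\le_Ry$. For $x\in X$, the entry $f(x,x)$ depends only on $A(x)$.
\item[\rm(2)] Suppose that $i\notin\Des_L(x)\cup\Des_L(y)$ and $x,s_iy\in X$. Then
\[
f(s_ix,s_iy)=f(x,y)+f(x,s_iy).
\]
\end{enumerate}
\end{lemma}

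\begin{proof}
Write $f(u)=h+I$. For $x\in X$ we have $\pi_x\pi_u=\pi_x$, so $f(x)=\pi_xh+I$. Now (1) follows from \eqref{eq:tri}, since $A(x)$ determines $\Des_R(x)$. For (2), compare the coefficients of $s_iy$ in $f(\pi_i\cdot x)=\pi_i\cdot f(x)$.
\end{proof}

Every subset of $F$ has the form $A(x)$, so $\delta(A(x))=f(x,x)$ defines a function $\delta$ on the subsets of $F$. Call $j\in F$ \emph{active} if
\begin{equation}\label{eq:jump}
\delta(A\cup\{j\})\ne\delta(A)
\end{equation}
for some $A\subseteq F\setminus\{j\}$. We aim to show that active indices are admissible.

The \emph{substitution} of a pair $(x,y)$ is $g=y^{-1}x$; it satisfies $g(x_i)=y_i$ for all $i$. If $x\le_Ry$, then $\ell(g)=\ell(y)-\ell(x)$. The \emph{components} of $g$ are the intervals obtained by cutting the alphabet after every $c$ with $g([c])=[c]$.

\begin{lemma}\label{lem:comp}
Let $x,y\in\SG_m$ satisfy $x\le_Ly$ and $x\le_Ry$, and let $g$ be the substitution of $(x,y)$.
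\begin{enumerate}
\item[\rm(1)] If the first $t$ letters of $x$ and of $y$ form the same set $Q$, then $Q$ is a union of components of $g$.
\item[\rm(2)] Every component of $g$ is a segment of both $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g([c])=[c]$. The letters of $[c]$ occupy the same set of positions in $x$ and $y$. So the two words have equally many inversions $(a,b)$ with $a\le c<b$. Since $x\le_Ly$, these inversions coincide. Divide the positions into maximal runs of letters $\le c$ and of letters $>c$. Each letter then lies in the same run in $x$ as in $y$. This proves:
\begin{itemize}
\item[$(*)$] If $g([c])=[c]$ and exactly one of $y_t,y_{t+1}$ lies in $[c]$, then the first $t$ letters of $x$ and of $y$ form the same set.
\end{itemize}
The pair $(x^{-1},y^{-1})$ satisfies the same hypotheses. For this pair, $(*)$ says that, with $Q$ as in (1), we have $g([c])=[c]$ whenever exactly one of $c,c+1$ lies in $Q$. This gives (1).

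If a component $[a,b]$ is not a segment of $y$, choose $t$ such that $y_t\in[a,b]$, $y_{t+1}\notin[a,b]$, and some later letter lies in $[a,b]$. Then $(*)$ applies with $c=a-1$ or $c=b$, contradicting (1). As a component occupies the same positions in $x$ and $y$, this proves (2).
\end{proof}

For the next three lemmas, fix $j$ and $A$ satisfying \eqref{eq:jump}, and put
\[
K=\Des_R(v)\setminus(A\cup\{j\})\supseteq J.
\]
Given $k\in[n-1]\setminus\{j\}$, call the letters in $[k]$ \emph{small} and the others \emph{large}. Consider the pairs $(x,y)$ such that
\begin{enumerate}
\item[(i)] $f(x,y)\ne0$;
\item[(ii)] the substitution of $(x,y)$ preserves $[k]$ but not $[j]$;
\item[(iii)] $k\notin\Des_R(x)$ if $k\notin K$, and $k\in\Des_R(y)$ if $k\in K$.
\end{enumerate}
Such pairs exist. Take $y=w_0(K\cup\{j\})$ and $x=ys_j$. These elements of $X$ differ by an exchange of adjacent letters, and $\Des_R(x)=K$. So Lemma~\ref{lem:support}(2) gives $f(x,y)=f(y,y)-f(x,x)\neq0$.

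Among the substitutions of all such pairs, choose one of maximal length and call it $g$. Let $\mathcal{P}$ be the set of pairs with substitution $g$ that satisfy (i)--(iii). The two members of such a pair move in parallel, with one exception in each direction.

\begin{lemma}\label{lem:move}
Let $(x,y)\in\mathcal{P}$. Then $(s_ix,s_iy)\in\mathcal{P}$ in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $i\in\Des_L(x)$ and $s_ix\in X$, except possibly when $k\in K$ and $(y_i,y_{i+1})=(k+1,k)$.
\item[\rm(b)] $i\notin\Des_L(y)$ and $s_iy\in X$, except possibly when $k\notin K$ and $(x_i,x_{i+1})=(k,k+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x\le_Ry$, the index $i$ is a left descent of both words in (a), and of neither in (b). Write $\{x,s_ix\}=\{x^-<_Lx^+\}$ and $\{y,s_iy\}=\{y^-<_Ly^+\}$. Then $x^-,y^+\in X$. Outside the exceptional cases,
\begin{equation}\label{eq:side}
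k\notin\Des_R(x^+)\ \text{ if }k\notin K,\qquad k\in\Des_R(y^-)\ \text{ if }k\in K.
\end{equation}
Hence $(x^-,y^-)$, $(x^+,y^+)$ and $(x^-,y^+)$ all satisfy (iii). By Lemma~\ref{lem:support}(2), it suffices to prove that $f(x^-,y^+)=0$.

Suppose not. Then $x^-\le_Ry^+$. The substitution $g'$ of this pair has length $\ell(g)+1$ and differs from $g$ by a transposition. So $g<g'$ in the Bruhat order, and $g'$ does not preserve $[j]$. By the choice of $g$, it does not preserve $[k]$ either. This forces $x^-_i,y^+_{i+1}$ to be small and $x^-_{i+1},y^+_i$ to be large. In every other position, the letters of $x^-$ and $y^+$ are both small or both large.

Now apply \eqref{eq:right} to $x^-\le_Ry^+$. Comparison with position $i$ shows that no $m<i$ has $x^-_m=k$ or $y^+_m=k+1$. Comparison with position $i+1$ shows that no $m>i+1$ has $x^-_m=k+1$ or $y^+_m=k$. Consequently $k+1$ precedes $k$ in $x^+$, while $k$ precedes $k+1$ in $y^-$. This contradicts \eqref{eq:side}.
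\end{proof}

We shall use the following observation, which holds for any $k>j$ because $j\notin J$:
\begin{equation}\label{eq:rows}
\text{if $l\le j<r$ and $[l,r]$ is a segment of $u|_k$, then $l-1\notin J$, and $r\notin J$ or $r=k$.}
\end{equation}
Otherwise $l-1$ would stand between $l$ and $j+1$, or $r+1$ would stand between $j$ and $r$.

\begin{lemma}\label{lem:descut}
Let $k\in K\cap C(j)^\circ$. Then $k\in J$. If $k>j$, then $v$ has a segment $[l,k]$ with $l\le j$ and $l-1\notin J$. If $k<j$, then $v$ has a segment $[k+1,r]$ with $r>j$ and $r\notin J$.
\end{lemma}

\begin{proof}
By the mirror symmetry, we may assume $k>j$. Let $V=[l,r]\subseteq[k]$ be the component of $g$ containing $j$ and $j+1$. Move (b) has no exception, so $\mathcal{P}$ contains a pair of the form $(x,v)$. By Lemma~\ref{lem:comp}, $V$ is a segment of $v$.

Next apply move (a) as long as possible, and let $(x,y)$ be the resulting pair. If $i\in\Des_L(x)$ and $s_ix\notin X$, then $x_i$ and $x_{i+1}$ lie in the same row. So the rows of the letters of $x$ weakly increase from left to right, except possibly at one position $i$ with $(y_i,y_{i+1})=(k+1,k)$.

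We claim that $x|_k=u|_k$. Otherwise a small letter $b$ precedes a small letter $a$ from an earlier row. Then the position $i$ exists, and $x(b)\le i<x(a)$. The row of $x_{i+1}$ is no later than that of $a$, so $b>x_{i+1}$. By \eqref{eq:right}, $g(b)>y_{i+1}=k$, although $b$ is small. This proves the claim.

Lemma~\ref{lem:comp} now applies to $(u|_k,y|_k)$ and shows that $V$ is a segment of $u|_k$. By \eqref{eq:rows}, $l-1\notin J$. If $r\notin J$, then $V$ is a block and $C(j)\subseteq[k]$, contrary to $k\in C(j)^\circ$. Hence $r\in J$, and $r=k$ by \eqref{eq:rows}.
\end{proof}

\begin{lemma}\label{lem:asccut}
Let $k>j$ satisfy $k\notin K$ and $k-1\in J$. There is a union of rows $V=[l,r]$, with $l\le j<r\le k$, which is a segment of $v|_k$ and has the following property: every letter $q>k$ that stands between two letters of $V$ in $v$ precedes $k-1$ in $v$.
\end{lemma}

\begin{proof}
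Let $V$ be the component of $g$ containing $j$ and $j+1$. Move (a) has no exception, so $\mathcal{P}$ contains a pair with first member $u$. By Lemma~\ref{lem:comp} and \eqref{eq:rows}, $V$ is a union of rows.

As $k\notin J$, the small letters come first in both members of this pair. We can therefore use move (b) to arrange the small letters of the second member in the order of $v$, and likewise the large letters, without meeting the exception. Continue with move (b) as long as possible, and let $(x,y)$ be the resulting pair. In $y$, the small letters are still ordered as in $v$, and so are the large letters. Lemma~\ref{lem:comp} applies to $(x|_k,v|_k)$, so $V$ is a segment of $v|_k$.

For a large letter $q$, let $d_w(q)$ be the number of small letters preceding $q$ in $w$. Let $t$ be the position of $k$ in $x|_k$. We claim that
\begin{equation}\label{eq:depth}
d_y(q)>t\ \Longrightarrow\ d_y(q)=d_v(q).
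\end{equation}
Since $y\le_Lv$, we have $d_y(q)\ge d_v(q)$. Suppose that this inequality is strict. Let $y_i$ be the last small letter preceding $q$ in $y$. In $v$, the large letter $y_{i+1}$ weakly precedes $q$, which precedes $y_i$. Thus $i\notin\Des_L(y)$ and $s_iy\in X$. As no move (b) is available, $x_i=k$, and so $d_y(q)=t$. This proves \eqref{eq:depth}.

Let $R$ be the set of large letters that follow $k-1$ in $v$, and let $q\in R$. In $x$, the letter $k$ precedes $k-1$, which precedes $q$. Hence $d_y(g(q))=d_x(q)>t$. By \eqref{eq:depth} and $x\le_Lv$,
\[
d_v(g(q))=d_x(q)\ge d_v(q).
\]
It follows that $g$ permutes $R$. Summing over $R$ gives $d_x(q)=d_v(q)$ for all $q\in R$. So the same set $Q$ of small letters precedes $q$ in $x$ and in $v$. By Lemma~\ref{lem:comp}(1), applied to $(x|_k,v|_k)$, the set $Q$ contains $V$ or is disjoint from it. Thus no $q\in R$ stands between two letters of $V$ in $v$.
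\end{proof}

We now combine these lemmas for different active indices.

\begin{lemma}\label{lem:adm}
Let $j\in F$. If all indices in $F\cap C(j)^\circ$ are active, then $j$ is admissible.
\end{lemma}

\begin{proof}
Put $C=C(j)$. In this proof, ``precedes'', ``follows'' and ``between'' refer to $v$. For $t\in J\cap C^\circ$ with $t>j$, let $V_t=[l_t,t]$ be the segment of $v$ given by Lemma~\ref{lem:descut}.

Suppose that a long constraint $(p,q)$ in $C$ does not span $j$. By the mirror symmetry, we may assume $j<p$. The constraint spans some $a\in J$. Since $V_a$ contains $p$ and $a$ but not $q$, the letter $q$ follows $a$. Among all pairs $(a,q)$ such that
\[
j<a<q,\qquad a\in J,\qquad q\in C,\qquad q\text{ follows }a,
\]
choose one with $q-a$ minimal. Then $q\ge a+2$, and all letters of $[a+1,q-1]$ precede $a$. They also precede $q$, so minimality gives $J\cap[a+1,q-1]=\emptyset$. We shall find a block that contains $j,j+1$ but not $q$, contradicting $q\in C$.

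We first note the following.
\begin{itemize}
\item[$(**)$] If $t\in C^\circ\setminus J$ and $t>a$, then no letter $z\le a$ follows $t+1$ and precedes $t$.
\end{itemize}
Indeed, such a $t$ would be free, and hence active. Also $z\in C(t)$, so $a\in J\cap C(t)^\circ$. Lemma~\ref{lem:descut}, applied to the active index $t$, would give a segment $[a+1,r]$ of $v$ containing $t$ and $t+1$ but not $z$, which is impossible.

Let $W=V_t$ for the smallest $t\in J\cap C^\circ$ with $t\ge q$, and let $W=C$ if there is no such $t$. Then $W$ is an interval and a segment of $v$, it contains $[j,q]$, and $\min W-1\notin J$. Starting from $q$ and applying $(**)$ with $z=a$, we see that all letters of $W$ that are at least $q$ follow $a$.

Choose $A$ as in \eqref{eq:jump}, with associated set $K$. As $a+1\in C^\circ\setminus J$, Lemma~\ref{lem:descut} gives $a+1\notin K$. Let $V=[l,r]$ be given by Lemma~\ref{lem:asccut} with $k=a+1$. We have $r\ne a$, since $a\in J$. If $r<a$, then $V\cap V_a$ is a block containing $j,j+1$ but not $q$. So we may assume $r=a+1$.

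Consider a letter standing between two letters of $V\cap W$. It lies in $W$. If it is at most $a+1$, then it lies in $V$. Otherwise it precedes $a$, by Lemma~\ref{lem:asccut}, and so it is smaller than $q$. In both cases it belongs to the interval
\[
V'=(V\cap W)\cup[a+1,q-1].
\]

Finally, let $m$ be the letter of $[a+1,q-1]$ that comes first in $v$, and let $z$ stand between $m$ and $a+1$. Then $z$ lies in $W$ and precedes $a$, so $z<q$. If $z\le a$, there is some $t\in[a+1,m-1]$ such that $z$ follows $t+1$ and precedes $t$, contrary to $(**)$. Hence $z\in V'$.

All letters of $[a+1,q-1]$ lie in the stretch of $v$ from $m$ to $a$, and $a,a+1\in V\cap W$. The last two paragraphs therefore show that $V'$ is a segment of $v$. It is a union of rows because $q-1\notin J$. So $V'$ is the required block.
\end{proof}

\begin{prop}\label{prop:diag}
For every endomorphism $f$ of $M$, the entry $f(x,x)$ depends only on $Z(x)$.
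\end{prop}

\begin{proof}
Write $\delta(A)=\sum_{Z\subseteq A}c_Z$ by M\"obius inversion on the subsets of $F$. For $j\in Z$,
\[
c_Z=\sum_{A\subseteq Z\setminus\{j\}}(-1)^{|Z|-|A|-1}\bigl(\delta(A\cup\{j\})-\delta(A)\bigr).
\]
Suppose that $c_Z\ne0$. Then every $j\in Z$ satisfies \eqref{eq:jump} for some $A\subseteq Z\setminus\{j\}$, and in particular is active. Lemma~\ref{lem:descut} gives $F\cap C(j)^\circ\subseteq A\cup\{j\}\subseteq Z$. Hence $j$ is admissible by Lemma~\ref{lem:adm}, and $Z$ is a splitting set. Since $A(x)$ and $Z(x)$ contain the same splitting sets, $\delta(A(x))=\delta(Z(x))$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $v\in\SG_n$ and $J\subseteq\Des_R(v)$. Then
\[
B(w_0(J),v)\cong\bigoplus_Z B(X_Z),
\]
where $Z$ runs over the splitting sets. The modules $B(X_Z)$ are indecomposable and pairwise non-isomorphic.
\end{theorem}

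\begin{proof}
The set $X^Z=\{x\in X\mid Z\subseteq A(x)\}$ is a lower order ideal of $X$, and $X_Z$ is an upper order ideal of $X^Z$. So $B(X^Z)$ is a quotient of $M$, and it has $B(X_Z)$ as a submodule. The map $f_Z$ of Proposition~\ref{prop:section} factors through $B(X^Z)$. Restricting to $B(X_Z)$ and summing over $Z$, we obtain a homomorphism
\[
\Phi:N=\bigoplus_ZB(X_Z)\longrightarrow M.
\]
Both modules have basis $X$, and $\Phi(x)$ is $x$ plus longer terms. Hence $\Phi$ is an isomorphism.

Let $\varphi$ be an endomorphism of $N$. By Lemma~\ref{lem:support}, $\Phi\varphi\Phi^{-1}$ is triangular with respect to length. As $\Phi$ is unitriangular, $\varphi$ is triangular with the same diagonal. By Proposition~\ref{prop:diag}, this diagonal is constant on each $X_Z$. Thus every endomorphism of $B(X_Z)$ is a scalar plus a nilpotent map, and $B(X_Z)$ is indecomposable.

Suppose that $\psi:B(X_Z)\to B(X_{Z'})$ is an isomorphism with $Z\ne Z'$. Extending $\psi$ and $\psi^{-1}$ by zero, we get an endomorphism $\psi+\psi^{-1}$ of $N$ that has zero diagonal but is not nilpotent. This contradicts triangularity.
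\end{proof}

The proof does not use any property of $\mathbb{C}$, so the theorem holds over every field.

\begin{coro}\label{cor:indec}
The module $B(w_0(J),v)$ is indecomposable if and only if, for every $j\in F$, the set $F\cap C(j)^\circ$ contains an index that is not admissible.
\end{coro}

\begin{proof}
We have $C(t)\subseteq C(j)$ for $t\in F\cap C(j)^\circ$. So $F\cap C(j)^\circ$ is a splitting set whenever all its elements are admissible. Conversely, every nonempty splitting set contains such a set.
\end{proof}

\begin{exmp}
Let $J=\emptyset$. There are no long constraints, so every free index is admissible. For $v=w_0$ we have $C(j)=\{j,j+1\}$, and the sets $X_Z$ are the right descent classes. This is Norton's decomposition of the regular module. If instead $v$ is not the identity and its only blocks are $[n]$ and the singletons, then there are exactly two summands, one of which is one-dimensional.
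\end{exmp}

\begin{exmp}
Let $n=6$ and $J=\{3\}$, so that $u=124356$. For both of the words $v=541632$ and $v=541362$, we have $F=\{2,4\}$ and $C(2)=C(4)=[6]$. Each interval meets four right descent classes.

For $v=541632$, the only long constraint is $(1,6)$, and it spans $2$ and $4$. The splitting sets are $\emptyset$ and $F$. So there are two summands, one on $\{x\in X\mid\Des_R(x)=\{3\}\}$ and one on its complement.

For $v=541362$, the long constraint $(3,6)$ does not span $2$. Hence $B(u,v)$ is indecomposable.
\end{exmp}

\section{Upper descent intervals and skew shapes}\label{sec:app}

For an $H$-module $N$, let $N^*$ be the dual space with the action $(\pi_i\xi)(m)=\xi((1-\pi_{n-i})m)$. This is a duality of the category of finite-dimensional $H$-modules. For an order-convex set $Y$, the map $y^*\mapsto(-1)^{\ell(y)}w_0y$ is an isomorphism $B(Y)^*\to B(w_0Y)$. This was observed for intervals in \cite{JKLO22,BS23}, and the general case is the same computation: $\pi_i$ fixes $y^*$ if $n-i\notin\Des_L(y)$, and otherwise sends it to $-(s_{n-i}y)^*$, read as $0$ when $s_{n-i}y\notin Y$. Every upper descent interval has the form $w_0X$ for a lower descent interval $X$, so Theorem~\ref{thm:main} gives the following.

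\begin{coro}\label{cor:upper}
With the notation of Theorem~\ref{thm:main},
\[
B(w_0v,\,w_0w_0(J))\cong\bigoplus_ZB(w_0X_Z),
\]
and the summands are indecomposable and pairwise non-isomorphic.
\end{coro}

Now let $\lambda/\mu$ be a skew diagram with $n$ cells and no empty rows or columns. Label its cells by $1,\ldots,n$, going from right to left in each row and starting with the top row. Let $u$ be the word obtained by reading the rows from left to right, starting with the top row. Let $v$ be obtained by reading the columns from top to bottom, starting with the leftmost column. Then $u=w_0(J)$, where the rows of $J$ are the rows of the diagram. By \cite[Sections 3 and 5]{KLO23}, the module of every regular Schur labeled skew shape poset is isomorphic to $B(u,v)$ for its shape $\lambda/\mu$. Recall that a ribbon is a diagram with no $2\times2$ square.

\begin{coro}\label{cor:skew}
Let $r$ be the number of pairs of adjacent connected components of $\lambda/\mu$ that are both ribbons. Then $B(u,v)$ has exactly $2^r$ indecomposable summands. In particular, it is indecomposable if and only if $r=0$, as conjectured in \cite[Section 7]{KLO23}.
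\end{coro}

\begin{proof}
An index $j$ is free exactly when $j$ and $j+1$ lie in different connected components. The union of these two components is a block, and we claim that it equals $C(j)$. If $C(j)$ omitted the top row of the upper component, then some cell outside $C(j)$ would lie directly above a cell of $C(j)$ in that component. In $v$ it would stand between $j+1$ and the latter cell, which is impossible. The bottom row of the lower component is treated in the same way. So $F\cap C(j)^\circ=\{j\}$, and the splitting sets are all sets of admissible indices.

The constraints are the pairs $(p,q)$ with $q$ strictly below and weakly to the right of $p$. None of them spans a free index. The right column of a $2\times2$ square is a long constraint. In a ribbon, a constraint $(p,q)$ has all of $p,p+1,\ldots,q$ in one column, so it is not long. Hence $j$ is admissible if and only if both components of $C(j)$ are ribbons. The result follows from Theorem~\ref{thm:main}.
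\end{proof}

\end{document}
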